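# Backreacted short-distance phase structure of charged black holes in 4D Einstein–Gauss–Bonnet gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Exponential corrections $\eta e^{-S_0}$ to the entropy of charged four-dimensional Einstein–Gauss–Bonnet (4D-EGB) black holes have been studied on an uncorrected geometry. There, a remnant of mass $\sqrt{Q^2+\alpha}$ exists for every $\eta$. We include the backreaction exactly, using the unique Lovelock-type spherical field equation for which the corrected entropy obeys the first law. For every Gauss–Bonnet coupling $\alpha\ge1/2\pi$ in Planck units and every charge $Q$, we prove that there are exactly three regimes, separated by thresholds $\eta_*<\eta_c$. The first has a cold remnant, lighter than the classical one. The second has no remnant but retains one stable phase at positive temperature. The third has no stable phase. We also obtain the Ruppeiner curvature in closed form for an arbitrary entropy function. Its previously reported negative divergence at extremality requires $\eta>\eta_0$, where $\eta_0$ is explicit. Since $\eta_*<\eta_0$, backreaction removes the remnant before this signature can appear. At large charge, $\eta_*/\eta_0\simeq[2\pi e(Q^2+\alpha)]^{-1}$.

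## I. Introduction

The entropy of a large black hole is one quarter of its horizon area [1], in the units $G=c=\hbar=k_{\rm B}=1$ used here. Counting horizon states can add a term that is exponentially small in the area [2]. Such a term can matter only late in evaporation, which is also the stage that decides whether a remnant forms.

Higher-curvature terms become important at the same stage. A simple example is 4D-EGB gravity [3], which also has scalar–tensor formulations [4]. Its charged black holes are known in closed form [5], and their phase structure and thermodynamic geometry have been studied in detail [6]. Even the neutral solutions cool to zero temperature at finite mass, which makes them dark-matter candidates [7].

Masood [8] combined the two effects by adding $\eta e^{-S_0}$ to the 4D-EGB entropy $S_0$ while leaving the metric unchanged. Plots for selected parameters showed an additional zero of the heat capacity and a positive pole of the Ruppeiner curvature. They also showed a negative pole at extremality, interpreted as an attractive remnant. Whether these features survive backreaction was left open. The same question has recently been raised for Einstein–Yang–Mills black holes [9].

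Metrics have been inferred from modified entropies before. Sen *et al.* [10] and Pourhassan *et al.* [11] did so for exponential corrections to Einstein black holes. Anand *et al.* [12] proposed $f=1-4\pi M/S'(r)$ for any entropy, and the need for $S'>0$ in that setting was stressed in Ref. [13]. This ansatz does not return the 4D-EGB metric when $S=S_0$. We use instead the spherical action of quasi-topological gravity [14,15]. The link between its characteristic function and the entropy is known, and an analogous reconstruction is familiar in cosmology [16]. To our knowledge, the following results are new:

1. The exact backreacted 4D-EGB solution, with a complete count of its phases along the branch connected to large black holes.
2. A sharp criterion for the existence of the remnant.
3. A closed formula for the Ruppeiner curvature, which determines exactly when the poles of Ref. [8] occur and shows that the negative one does not survive backreaction.

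Section II constructs the solution and Sec. III classifies its phases. Section IV treats the remnant, Sec. V the thermodynamic geometry, and Sec. VI concludes. The inequalities used in the proofs are established in the Appendix.

## II. Conceptual aspects

### A. Corrected entropy and the first law

We take $\alpha,\eta>0$. For a horizon of radius $r$, define

$$y=\pi r^2,\qquad a=2\pi\alpha,\qquad q=\pi Q^2,\qquad \theta=y\frac{d}{dy}.$$

A prime denotes the derivative of a function with respect to its argument. The entropy is [2,5,8]

$$S=S_0+\eta E,\qquad S_0=y+a\ln y,\qquad E=e^{-S_0}=y^{-a}e^{-y}.\tag{1}$$

We keep the numerical factors omitted in Ref. [8]. A different additive constant in $S_0$ only rescales $\eta$. The slope

$$\sigma\equiv\theta S=(y+a)(1-\eta E)\tag{2}$$

vanishes at a single point $y_s$, where $S_0=\ln\eta$, and is positive for $y>y_s$.

With the Coulomb potential $\Phi=Q/r$, the first law $dM=T\,dS+\Phi\,dQ$ requires $M=M_0(r)+Q^2/2r$ for some function $M_0$. It then gives

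$$T=\frac{P(y)-q}{4\sqrt\pi\,W(y)},\qquad P\equiv2y\,M_0'(r),\qquad W\equiv\sqrt y\,\sigma .\tag{3}$$

The uncorrected geometry has $M_0=(r^2+\alpha)/2r$, so $P=y-a/2$. It is extremal at

$$y_0=q+a/2=\pi(Q^2+\alpha).$$

Its Hawking temperature $T_H$ obeys $dM=T_H\,dS_0$ at fixed charge, so Eq. (3) gives $T=T_H/(1-\eta E)$. The first law with the entropy (1) and the Hawking temperature therefore requires a corrected metric.

### B. Field equations determined by the entropy

Consider $ds^2=\gamma_{ij}dx^idx^j+r^2d\Omega^2$, and put $\chi=(\nabla r)^2$ and $\psi=(1-\chi)/r^2$. We assume that the corrected theory is of *Lovelock type*: some function $h(\psi)$, with $h(0)=0$, is proportional to the mean enclosed energy density. Einstein gravity has $h=\psi$, and 4D-EGB gravity has $h=\psi+\alpha\psi^2$.

Such equations follow from the two-dimensional Horndeski action [14]

$$I=\frac12\int d^2x\sqrt{-\gamma}\,\Big\{G_2-G_3\Box r+G_4\mathcal R-2\partial_\chi G_4\big[(\Box r)^2-\nabla_i\nabla_jr\,\nabla^i\nabla^jr\big]-\frac{r^2}{2}F_{ij}F^{ij}\Big\},\tag{4}$$

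where $G_2=r^2(3h-2\psi h')$, $G_3=2rh'$ and $\partial_rG_4|_\chi=rh'$. Actions of this kind are spherical reductions of generally covariant four-dimensional metric theories, in general non-polynomial in the curvature [14,15]. Only Eq. (4) is needed below.

Insert $\gamma=-N^2f\,dt^2+dr^2/f$ and set $K=Nf'/2+fN'$. Then $N\mathcal R=-2K'$, $N\Box r=(Nf)'$, and the square bracket equals $f'K/N$. After one integration by parts,

$$I=\frac12\int dt\,dr\left[N\frac{d}{dr}\big(r^3h\big)+\frac{r^2A_t'^2}{N}\right].$$

Where $h'\ne0$, varying $f$ makes $N$ constant, and we set $N=1$. Varying $A_t$ and $N$ gives $A_t=Q/r$ and

$$h\!\left(\frac{1-f}{r^2}\right)=\frac{2M}{r^3}-\frac{Q^2}{r^4}.\tag{5}$$

A horizon thus has $M_0=r^3h(r^{-2})/2$. Differentiating Eq. (5) at the horizon yields

$$\left(\frac{\partial M}{\partial r}\right)_Q=\frac{f'}{4\pi}\,2\pi r\,h'(r^{-2}).$$

The first law holds with $T=f'/4\pi$ if and only if $h'(\psi)=S'(\pi/\psi)$. This fixes $h$ uniquely for $\psi>0$:

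$$h(\psi)=\psi+\alpha\psi^2-\pi\eta\,J(\pi/\psi),\tag{6}$$

$$J(y)=\int_y^\infty\frac{(w+a)E(w)}{w^3}\,dw=\Gamma(-a-1,y)+a\,\Gamma(-a-2,y).$$

One may take $G_4=(1-\chi)S(\pi/\psi)/2\pi$ in Eq. (4). The correction in Eq. (6) vanishes to all orders in the curvature $\psi$. At $\eta=0$, Eq. (5) gives the charged 4D-EGB metric.

### C. The corrected black holes

From Eq. (6), the mass and the function $P$ are

$$M=\frac{1}{2\sqrt\pi}\left(y^{1/2}+y_0\,y^{-1/2}-\eta\,y^{3/2}J\right),\tag{7}$$

$$P=y-\frac a2+\eta B,\qquad B=2(y+a)E-3y^2J .\tag{8}$$

We call the *main branch* the largest interval $(y_{\rm end},\infty)$ on which both $y>y_s$ and $P>q$. It is the family that a large black hole follows as it loses mass at fixed charge.

Every point of this branch is a black hole with a regular exterior. Let $r_+$ be its horizon radius. The mass (7) increases along the branch, so for $r>r_+$ the right side of Eq. (5) is smaller than $h(r^{-2})$. That side is also positive, because $2Mr-Q^2>r_+^4h(r_+^{-2})>0$. Since $h'>0$ on $(0,\pi/y_s)$, there is a unique smooth solution with $0<\psi<r^{-2}$. Hence $0<f<1$ outside the horizon, and $f=1-2M/r+O(r^{-2})$ at infinity.

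## III. Stability from the heat capacity

All statements about the backreacted solution from here on assume

$$a\ge1\qquad\text{or}\qquad y_s\ge7 .\tag{9}$$

The first alternative covers every $\eta>0$ when $\alpha\ge1/2\pi$. The second covers smaller couplings when $\eta\ge7^ae^7$.

Let $L=\theta(\theta-1)(\theta-\tfrac32)$. The Appendix proves that for $y\ge y_s$,

$$B>0,\qquad -B'>E,\qquad B''>0,\qquad LB<0,\qquad LW>0 .\tag{10}$$

**The function $P$ has one minimum.** It is strictly convex, and $P'\to1$ at infinity. At the other end,

$$P'(y_s)=1+\eta B'(y_s)<1-\eta E(y_s)=0 .$$

There is therefore a unique minimum at some $y_*>y_s$. We write $q_*=P(y_*)$.

**The ratio $\rho=P'/W'$ has one maximum on $(y_*,\infty)$.** By Eq. (2), $W'>0$ for $y\ge y_s$. Thus $\rho$ is positive on $(y_*,\infty)$ and vanishes at both ends.

Put $z=\sqrt y$. Any function $\varphi(y)$ satisfies $\partial_z^2\varphi'=4y^{-2}L\varphi$, and $LP=\eta LB$. Differentiating $P'=\rho W'$ twice, we find that at a stationary point of $\rho$,

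$$W'\,\partial_z^2\rho=4y^{-2}\left(\eta LB-\rho\,LW\right)<0 .$$

Every stationary point is a nondegenerate maximum, so there is exactly one. We call it $y_c$.

**The heat capacity.** Define $D=P-\rho W$. Equation (3) gives

$$\frac{\partial T}{\partial y}=\frac{W'(q-D)}{4\sqrt\pi\,W^2},\qquad C_Q=\frac{\sigma W}{yW'}\,\frac{P-q}{q-D}.\tag{11}$$

A state on the main branch is locally stable at fixed charge exactly when $D<q$. The Davies points [17], where $C_Q$ diverges, are the roots of $D=q$.

Since $D'=-W\rho'$, the function $D$ falls from $D(y_*)=q_*$ to a single minimum

$$q_c=D(y_c)<q_* .$$

It then rises without bound, with $D\sim y/3$. On $(y_s,y_*]$ we have $\rho\le0$, and so $D\ge P$.

Suppose first that $q\ge q_*$. The main branch ends at the largest root $y_e\ge y_*$ of $P=q$, where $T=0$. Just above $y_e$ we have $D<q$. The shape of $D$ then allows exactly one Davies point.

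Suppose next that $q<q_*$. Then $P>q$ for all $y\ge y_s$, so the branch extends to $y_s$. The part with $y\le y_*$ is unstable. For $y>y_*$, the equation $D=q$ has two simple roots if $q>q_c$, one double root if $q=q_c$, and none if $q<q_c$.

This proves the following classification of the main branch.

| Regime | Charge | Sign changes of $C_Q$ | Stable states | Endpoint |
|---|---|---|---|---|
| I | $q\ge q_*$ | one | between $y_e$ and the Davies point | remnant, $T=0$ |
| II | $q_c<q<q_*$ | two | between the two Davies points | $T\to\infty$ at $y_s$ |
| III | $q\le q_c$ | none | none | $T\to\infty$ at $y_s$ |

The thresholds can be negative, in which case some regimes contain no real charge.

For $q>q_*$, the remnant has $C_Q\propto T$ at low temperature. At $q=q_*$, $P-q$ has a double zero, so $T\propto(y-y_*)^2$ and $C_Q\propto T^{1/2}$. In regime I there may also be positive-temperature horizons just above $y_s$. They are disconnected from the main branch and have $C_Q<0$ by Eq. (11).

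In regimes II and III the endpoint has finite mass and radius, but it is singular. Indeed, the Kretschmann scalar on the horizon satisfies

$$f''^2+\frac{4f'^2}{r^2}+4\psi^2\ \ge\ \left(\frac{8\pi T}{r}\right)^2\longrightarrow\infty .$$

The additional zero of $C_Q$ found in Ref. [8] is the zero of $\sigma$. With backreaction, it is a curvature singularity at which the effective description ends.

The classification also holds when $\eta E$ is replaced by a finite sum $\sum_k\eta_kE^{\lambda_k}$, with $\eta_k>0$ and $\lambda_k\ge1$. Up to a constant factor, $E^\lambda$ is $E$ with $(y,a)\to(\lambda y,\lambda a)$, and $\theta$ is scale invariant. The inequalities (10) therefore apply term by term, the second becoming $-B_\lambda'>\lambda E^\lambda$. With $y_s$ defined by $\sum_k\eta_k\lambda_kE^{\lambda_k}=1$, the proof is unchanged.

## IV. Fate of the remnant

**Both thresholds increase with $\eta$.** Raising $\eta$ increases $P$ pointwise and shrinks the domain $y>y_s$, so $q_*$ increases strictly. It also lowers $P'$ and raises

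$$\frac{W'}{W}=\frac1{2y}+\frac1{y+a}-\frac{\eta E'}{1-\eta E}.$$

Hence $D=P-P'W/W'$ increases wherever $P'>0$, while the region $P'>0$ shrinks. So $q_c$ increases strictly too. Both thresholds are continuous in $\eta$, because $y_*$ and $y_c$ are nondegenerate extrema of $P$ and $\rho$.

On $y\ge y_*$ we have $P>y-a/2$, $0\le P'<1$ and $W/W'\le2(y+a)/3$. Therefore

$$q_c>\frac{y_*}{3}-\frac{7a}{6},\tag{12}$$

and both thresholds tend to infinity with $\eta$.

Now let $a\ge1$ and $\eta\to0$. Then $y_s\to0$, and $q_*\le P(y)\to y-a/2$ for every fixed $y>0$. Thus $q_*$ eventually becomes negative.

It follows that *for every $\alpha\ge1/2\pi$ and every $Q$, there are unique numbers $0<\eta_*<\eta_c$ such that regimes I, II and III occupy $\eta\le\eta_*$, $\eta_*<\eta<\eta_c$ and $\eta\ge\eta_c$, respectively.* The conditions $P'=0$ and $P=q$ give the remnant threshold parametrically:

$$\eta_*=-\frac1{B'(y_*)},\qquad \pi(Q^2+\alpha)=y_*-\frac{B(y_*)}{B'(y_*)} .\tag{13}$$

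**Comparison with the fixed background.** On the uncorrected geometry, the zero of $\sigma$ lies above extremality exactly when $\eta$ exceeds

$$\eta_0=e^{S_0(y_0)}=y_0^{\,a}e^{y_0}.\tag{14}$$

A backreacted remnant has $y_s<y_e=y_0-\eta B(y_e)<y_0$, which forces $\eta<\eta_0$. In particular, $\eta_*<\eta_0$. *Whenever the fixed-background model shows its additional zero of $C_Q$, the backreacted black hole has no remnant.*

When the remnant exists, it is lighter than the classical one. The mass increases for $y>y_e$, so Eq. (7) gives

$$M_e<M(y_0)<\sqrt{Q^2+\alpha}.$$

For $q>q_*$, stationarity of $M$ at $y_e$ also gives $dM_e/d\eta=-y_e^{3/2}J(y_e)/2\sqrt\pi<0$. A positive entropy correction thus lowers the extremal mass, in line with Ref. [18].

**Large $\eta$ at fixed $\alpha$.** Since $y^2J\le(1+a/y)E$, we have

$$B=2yE\,[1+O(1/y)],\qquad B'=-2yE\,[1+O(1/y)].$$

Equation (13) then yields $y_*=y_0-1+O(1/y_0)$ and

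$$\eta_*=\frac{\eta_0}{2e\,y_0}\left[1+O(1/y_0)\right],\qquad \eta_*E(y_*)\simeq\frac1{2y_*}.\tag{15}$$

At large charge, the remnant is therefore lost while the correction to the entropy is still small.

At $y=(1+\delta)y_*$, with any fixed $\delta>0$, the exponential terms are negligible and $D=y/3+O(1)$. Combining this upper bound on $q_c$ with Eq. (12) gives

$$q_*\sim\ln\eta,\qquad q_c/q_*\to1/3\qquad(\eta\to\infty).$$

The reduction of the threshold is already large at Planckian sizes. For $a=y_*=1$, tabulated exponential integrals give $J(1)\approx0.1958$, $B\approx0.884$ and $B'\approx-1.175$. Then $Q^2\approx0.40$ and $\eta_*\approx0.85$, whereas $\eta_0\approx10.1$.

## V. Phase structure from information geometry

### A. The Ruppeiner metric near zero temperature

The Ruppeiner metric $g=-\partial\partial S$ equals $\tilde g/T$, where $\tilde g=\partial\partial M$ is the Weinhold metric [19]. We follow the sign convention of Refs. [8,20], in which a sphere has $R_C<0$ and negative curvature is read as attraction.

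Ruppeiner found $R_CC\to1$ at extremality for two-variable fluctuations of Kerr–Newman black holes [20]. Divergences proportional to $1/T$ have since been found in many models [21,22]. A short argument gives the general law.

Let $M(S,Z^1,\dots,Z^n)$ be smooth, with $\tilde g$ nondegenerate. The $Z^i$ may be charges or angular momenta. Since $\partial_\mu T=\tilde g_{\mu S}$,

$$\tilde g^{\mu\nu}\partial_\mu T\,\partial_\nu T=\tilde g_{SS}=T/C_Z .$$

The conformal transformation law of the scalar curvature in $n+1$ dimensions then reads

$$R_C=\frac{n(n+3)}{4\,C_Z}-n\,\tilde\nabla^2T+T\tilde R_C .\tag{16}$$

The last two terms stay bounded at $T=0$ if $\tilde g$ is smooth and nondegenerate there. The sign of the extremal divergence is then the sign of the heat capacity.

Reference [21] lists one exception to a positive divergence, the tidal-charged black hole. That model has $\tilde g_{SS}>0$ and nondegenerate $\tilde g$ at extremality, so Eq. (16) gives a positive sign for it too.

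### B. The curvature in closed form

This subsection applies to arbitrary $M_0(r)$ and $S(r)$. Use coordinates $\tau=\ln y$ and $\Phi$, and let a dot denote $\partial_\tau$ at fixed $\Phi$. Define

$$b=\frac Py,\qquad u=b-\Phi^2,\qquad \kappa=\frac{\dot\sigma}{\sigma}-\frac12,\qquad \Delta=\dot b-\kappa u .$$

Then $T=\sqrt y\,u/(4\sqrt\pi\sigma)$ and $Q=\Phi\sqrt{y/\pi}$. The cross terms in $ds^2=(dT\,dS+d\Phi\,dQ)/T$ cancel, leaving

$$ds^2=\frac\sigma u\left(\Delta\,d\tau^2+4\,d\Phi^2\right),\qquad C_\Phi=\frac{\sigma u}{\Delta},\qquad C_Q=\frac{\sigma u}{\Delta+\Phi^2}.\tag{17}$$

For a diagonal metric,

$$\sqrt g\,R_C=\partial_\tau\frac{\partial_\tau g_{\Phi\Phi}}{\sqrt g}+\partial_\Phi\frac{\partial_\Phi g_{\tau\tau}}{\sqrt g}
=\partial_\tau\frac{1-2\Delta/u}{\sqrt\Delta}+\partial_\Phi\frac{\dot b\,\Phi}{u\sqrt\Delta},$$

with $\sqrt g=2\sigma\sqrt\Delta/u$. Using $\dot u=\dot b$, $\partial_\Phi u=-2\Phi$ and $\partial_\Phi\Delta=2\kappa\Phi$, we obtain

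$$R_C=\frac{(u+2\Delta)(2\dot b\Delta-u\dot\Delta)+2\dot b\,\Phi^2(2\Delta-\kappa u)}{4\sigma u\Delta^2},\qquad \dot\Delta=\ddot b-\kappa\dot b-\dot\kappa u .\tag{18}$$

The expression is rational and holds for either signature. For $\sigma=y$, it vanishes when $b=1$. When $b=1+3y/\pi\ell^2$, it reproduces the Reissner–Nordström–AdS curvature of Ref. [23], up to the sign convention.

Poles can occur only at $u=0$, $\sigma=0$ or $\Delta=0$. At a Davies point $\Delta=-\Phi^2$, so $R_C$ is finite there whenever $Q\ne0$.

Near $u=0$, with $\sigma\dot b\neq0$, the numerator is $4\Delta^2(\Delta+\Phi^2)+O(u)$. Since $\Delta+\Phi^2=P'-(1+\kappa)u$,

$$R_C=\frac1{C_Q}+O(1)=\frac{P'}{\sigma u}+O(1),\tag{19}$$

in agreement with Eq. (16).

Near $y_s$, with $u\ne0$, put $\epsilon=\ln(y/y_s)$. Then $\Delta\simeq-u/\epsilon$, $\dot\Delta\simeq u/\epsilon^2$ and $\sigma\simeq(\theta S_0)^2\epsilon$. Hence

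$$R_C\simeq\frac1{2(S_0-\ln\eta)^2},\qquad R_C\,C_Q\to-\frac12 .\tag{20}$$

This pole is always positive, and its strength is independent of $M_0$ and $Q$.

### C. What the poles mean

On the fixed background, $P'=1$ and $\dot b=a/2y\ne0$. For $\eta\neq\eta_0$, Eq. (19) becomes

$$R_C=\frac{y_0}{\theta S_0(y_0)\,(1-\eta/\eta_0)\,(y-y_0)}+O(1).\tag{21}$$

This holds for any $S_0$ with $S_0'>0$, taking $\eta_0=e^{S_0(y_0)}$. It therefore includes the normalization of Ref. [8].

The extremal pole is positive for $\eta<\eta_0$ and negative for $\eta>\eta_0$. In the second case, the pole (20) also lies in the non-extremal region and moves outward as $\eta$ grows. This is the pair of divergences seen in Ref. [8]. Between them $\partial S/\partial M<0$, so the negative pole belongs to states whose statistical temperature is negative.

On the backreacted main branch, $\sigma>0$. Equation (19) applies at the remnant provided $y\dot b=yP'-P$ is nonzero there. This function has derivative $yP''>0$, and it runs from $-q_*$ at $y_*$ to $a/2$ at infinity. It therefore vanishes for at most one remnant, whose charge parameter we call $q_1$. For every other remnant,

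$$R_C\to+\infty,\qquad R_C\,C_Q\to1 .$$

By Eq. (20), $R_C\to+\infty$ at the singular endpoint of regimes II and III as well.

If $q_*>0$, then $q_1$ exists and exceeds $q_*$. Near-extremal states with $q_*\le q<q_1$ have $C_Q>0$ but $C_\Phi<0$, so they are unstable to charge exchange. For $q>q_1$, the metric (17) is positive definite near extremality.

Part of this conclusion is independent of the Lovelock-type assumption. For any smooth $M_0$, Eq. (3) makes $T$ diverge at $y_s$ unless $q=P(y_s)$. Apart from that one charge, a finite-temperature branch connected to large black holes never reaches $\sigma<0$. If it ends at a simple zero of $T$ with $\dot b\ne0$, Eq. (19) gives $R_C\to+\infty$.

## VI. Conclusion and outlook

Backreaction changes the short-distance thermodynamics qualitatively. As $\eta$ grows, the remnant first becomes lighter and then disappears at $\eta_*$. A stable phase at positive temperature persists until $\eta_c$. The attractive extremal state of the fixed-background model requires $\eta>\eta_0>\eta_*$ and is never realized.

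This bears directly on relic dark matter. For $\alpha\ge1/2\pi$, neutral remnants exist if and only if $\eta\le\eta_*(Q=0)$. Above that value, every remnant must retain a charge $Q^2\ge q_*/\pi>0$, whatever its history of discharge.

The results have three limitations. The thresholds and the phase count rely on the Lovelock-type field equation, and other completions can differ. We have not counted phases when both $\alpha<1/2\pi$ and $y_s<7$. Finally, stability here is local and thermodynamic: nonspherical perturbations and the one-loop effects that dominate at very low temperature [22,24] are not included. Since $F=M-TS$ now obeys $dF=-S\,dT+\Phi\,dQ$, the solution also provides a consistent starting point for revisiting the work statistics of Ref. [8].

## Data availability statement

This work is analytic and uses no data.

## Appendix: Proof of the inequalities (10)

We use two elementary facts. First,

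$$(c-\theta)(y^jE)=(y+a+c-j)\,y^jE .\tag{A1}$$

Second, if $\varphi$ decays exponentially and $(c-\theta)\varphi=\xi$, then

$$\varphi(y)=y^c\int_y^\infty\xi(w)\,w^{-c-1}\,dw .\tag{A2}$$

Thus $\xi>0$ on $[y_s,\infty)$ implies $\varphi>0$ there.

The definition of $J$ gives $(2-\theta)(y^2J)=-\theta E$. Since $B=-2\theta E-3y^2J$,

$$(2-\theta)B=\theta(2\theta-1)E=\left[2y^2+(4a-1)y+a(2a+1)\right]E .\tag{A3}$$

Applying $1-\theta$, define

$$Y=(1-\theta)(2-\theta)B=\left[2y^3+(6a-3)y^2+6a^2y+a(a+1)(2a+1)\right]E .$$

Repeated use of Eq. (A1) gives three polynomials:

$$\begin{aligned}
\Pi_1\equiv\frac{(-\frac12-\theta)Y}{E}={}&y^2\left[2y^2+(8a-10)y+12a^2-18a+\tfrac{15}2\right]\\&+a(2a-1)(4a-1)\,y+\tfrac12a(a+1)(4a^2-1),\\[4pt]
\Pi_2\equiv\frac{(\frac32-\theta)(-\theta)Y}{E}={}&y^3\left[2y^2+(10a-14)y+20a^2-36a+\tfrac{39}2\right]\\&+\left(20a^3-24a^2+\tfrac{29}2a-3\right)y^2+a(a+\tfrac12)(10a^2-a+1)\,y\\&+a^2(a+1)(2a+1)(a+\tfrac32),\\[4pt]
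\Pi_3\equiv\frac{(2-\theta)(-\theta B-yE)}{E}={}&2y^3+6(a-1)y^2+a(6a-5)\,y+a^2(2a+1).
\end{aligned}$$

All three are positive on $[y_s,\infty)$ under condition (9).

*Case $a\ge1$.* The square brackets in $\Pi_1$ and $\Pi_2$ are quadratics in $y$ with discriminants $40-16a-32a^2$ and $40+8a-60a^2$. Both discriminants are negative. All remaining coefficients, including those of $\Pi_3$, are nonnegative.

*Case $0<a<1$ and $y\ge7$.* We have

$$12a^2-18a+\tfrac{15}2>0,\qquad 20a^2-36a+\tfrac{39}2>3,\qquad 20a^2-24a+\tfrac{29}2>0 .$$

The last two coefficients of $\Pi_1$ exceed $-1$, and $a(6a-5)>-2$. Hence

$$\Pi_1>28y^2-y-1,\qquad \Pi_2>3y^3-3y^2,\qquad \Pi_3>2y^3-6y^2-2y ,$$

and each lower bound is positive.

Now $(2-\theta)(-LB)=\Pi_2E$, so Eq. (A2) gives

$$-LB=(\tfrac32-\theta)(1-\theta)(-\theta)B>0 .$$

Removing the factors one at a time with Eq. (A2) yields $y^2B''>0$, then $-\theta B>0$, and then $B>0$. In the same way, $\Pi_3>0$ gives $-B'>E$. Finally,

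$$LW=\sqrt y\,(\theta+\tfrac12)(\theta-\tfrac12)(\theta-1)\,\theta S=\sqrt y\left(\frac a4+\frac\eta2\,\Pi_1E\right)>0 .$$

This proves Eq. (10).
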